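\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.4cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=({\it\roman*})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{{\sf G}}
\newcommand{\CalL}{\mathcal{L}}

\title{Finite bases for the laws of linear groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the finite basis problem for the operations $ax+by$ on the integers.
The laws of such an operation have no finite basis exactly when $a$ and $b$
are distinct and nonzero, and either have a common prime factor or are both
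at least~$2$. We also solve the problem for all coefficients in a field of
positive characteristic, and for distinct algebraic numbers outside an
explicit critical set. In all the negative cases there is not even a basis
in finitely many variables.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A groupoid is a set with one binary operation, and its laws are the identities
that it satisfies. It is finitely based if all its laws follow from finitely
many of them. Some of the simplest groupoids are the linear ones, whose
operation is $x\cdot y=ax+by$ on a commutative ring. They all satisfy the
medial law $(xy)(zu)\approx(xz)(yu)$, and a given identity is tested by
comparing coefficients. Whether there is a finite basis is less clear, because
the answer depends on the arithmetic of $a$ and $b$.
\smallskip

This question has been studied since the 1970s. For transcendental $a$ and
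$b=1-a$, Fajtlowicz and Mycielski~\cite{FM74} showed that the idempotent and
medial laws form a basis (see also~\cite{Sze81}). For algebraically independent
$a$ and $b$, Je\v{z}ek and Kepka~\cite{JK83a,JK83b} showed that there is no
finite basis, and Poll\'ak and Szendrei~\cite{PS81} found an infinite
independent one. On the integers, the operations $\pm x\pm y$ are finitely
based, separately and jointly, by work of Gr\"atzer and
Padmanabhan~\cite{GP78} and of Kelly~\cite{Kel09}. On a suggestion of
B.~H.~Neumann, Kim~\cite{Kim82} considered the groupoids $ax+by$ with positive
integer coefficients and proved that $2x+3y$ has no finite basis (see
also~\cite{KN84}). Other individual pairs may have been treated in this
literature, not all of which we could consult. To our knowledge, no criterion
for a general pair of integers has been given.
\smallskip

We give such a criterion. The groupoid $(\Z;ax+by)$ fails to be finitely based
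exactly when $a$ and $b$ are distinct and nonzero, and either have a common
prime factor or are both at least~$2$. For positive coefficients, there is thus
a finite basis if and only if $a=b$ or one coefficient is~$1$. For instance,
$2x+2y$ and $2x-3y$ are finitely based, while $2x+4y$ and $2x-4y$ are not. We
obtain an equally complete answer over all fields of positive characteristic.
For algebraic numbers, we obtain a criterion in terms of primes and complex
conjugates, valid outside an explicit critical set. The proofs rest on two
general results.
\smallskip

The first one is negative. A valuation or an absolute value, combined with
Kraft's equality for binary trees, can force a term without repeated variables
to stay so along every derivation. We then exchange two leaves lying at the
ends of two long parallel branches, and show that laws with few variables
cannot do this. Laws exchanging leaves of equal weight are classical for medial
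groupoids~\cite{JK83a,PS81}. Our choice of branches makes the argument
insensitive to the algebraic relations between $a$ and $b$, as long as
$a\ne b$.
\smallskip

The second one is positive. Algebras with the term operation $x+y-z$ are
governed by a ring and a module, and their finite basis problem is
understood~\cite{FMc87,Mur24}. The groupoid $(\Z;ax+by)$ has this operation
only if $ab=\pm1$. We use instead the operation $x+ab(y-z)$, of a kind that
appears in Szendrei's work on reducts of abelian groups~\cite{Sze76}. We
construct a term for it by rounding a real solution of a linear system, and we
adapt the module argument to the translations that it defines.
\smallskip

Section~\ref{sec:terms} fixes the notation for terms and laws.
Section~\ref{sec:criteria} contains the two general results.
Section~\ref{sec:class} treats by normal forms the few families that they
leave aside, and ends with the classification, in
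Theorems~\ref{thm:Z}, \ref{thm:p}, and~\ref{thm:alg}.

\section{Terms, weights, and laws}\label{sec:terms}

Throughout, $a$ and $b$ are elements of a field $K$, and $R$ is the unital
subring that they generate. An \emph{embedding} is an injective ring morphism
$\sigma:R\to\C$, extended to the fraction field of $R$.

\subsection{Terms and their forms}

\subsubsection{Terms as trees}
Let $X$ be a countably infinite set of variables. A \emph{term} is a variable
or a product $st$ of two terms. We regard it as a planar binary tree whose
leaves are labeled by variables. The root has \emph{depth} $0$, and the
\emph{height} of a term is the greatest depth of a leaf. A term is
\emph{linear} if no variable occurs twice in it, and \emph{complete} if all its
leaves have the same depth. A \emph{left comb} is a term
$(\cdots((x_0x_1)x_2)\cdots)x_n$, where the $x_i$ are variables.

\subsubsection{Weights and forms}
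A node reached from the root by $i$ left steps and $j$ right steps has
\emph{weight} $a^ib^j$. Grafting a term on a leaf of weight $w$ multiplies all
its weights by $w$. In other words, the word of leaf weights of a term is its
image in the operad associated by Giraudo~\cite{Gir15} with the monoid
$(R,\times)$, when the product is sent to the word $(a,b)$.

The \emph{form} $[t]$ of a term $t$ is the element of the free module $R^{(X)}$
defined by $[x]=x$ and $[st]=a[s]+b[t]$. Its coefficient $[t]_x$ is the sum of
the weights of the leaves labeled by $x$. Let $e(t)$ be the sum of the weights
of the internal nodes of $t$. Splitting one leaf at a time gives
\begin{equation}\label{eq:sum}
  \sum_{x\in X}[t]_x=1+(a+b-1)\,e(t).
\end{equation}
This holds for any two elements $a,b$ of any commutative ring. When $a+b=1$,
the weights of the leaves sum to $1$, which is \emph{Kraft's equality}.

For example, if $(a,b)=(2,3)$ and $t=(xy)(zx)$, then $[t]=13x+6y+6z$ and
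$e(t)=6$.

\subsection{Laws and derivations}
Let $\G(a,b)$ be the groupoid $(R;ax+by)$. An identity $s\approx t$ is a
\emph{law} of $\G(a,b)$ if and only if $[s]=[t]$. Hence $(K;ax+by)$ has the
same laws. If $a$ and $b$ are positive integers, so has the subgroupoid of
positive integers. Since $\G(b,a)$ is the opposite of $\G(a,b)$, we may
exchange $a$ and $b$ whenever convenient.

Let $\Sigma$ be a set of laws. By Birkhoff's completeness theorem, $s\approx t$
follows from $\Sigma$ if and only if $s$ can be turned into $t$ by finitely
many \emph{steps}. A step replaces a subterm $\phi(f)$ by $\phi(g)$, where
$\phi$ is a substitution and $f\approx g$ or $g\approx f$ is in $\Sigma$. We
then call $s$ and $t$ \emph{equivalent}. The set $\Sigma$ is a \emph{basis} if
any two terms with the same form are equivalent.

\section{Two general criteria}\label{sec:criteria}

In this section we assume that $ab\ne0$.

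\subsection{Rigid groupoids}

\subsubsection{Masses}
Let $\Gamma$ be the subgroup of $K^\times$ generated by $a$ and $b$. A
\emph{mass} is a group morphism $\mu:\Gamma\to\RR_{>0}$ such that
$\mu(a)+\mu(b)=1$. The mass of a node is the mass of its weight. By Kraft's
equality, the masses of the leaves of any term sum to $1$.

We say that $\G(a,b)$ is \emph{rigid} if it has a mass and if every term with
the same form as a linear term is linear. The two terms then have the same
variables, with the same weights.

\begin{Lemma}\label{lem:rigid}
The groupoid $\G(a,b)$ is rigid in each of the following cases:
\begin{enumerate}
\item\label{r1} $aR+bR\ne R$;
\item\label{r2} for some embedding, $\sigma a$ and $\sigma b$ are real and
greater than $1$;
\item\label{r3} for some embedding, $|\sigma a|+|\sigma b|<1$;
\item\label{r4} for some embedding, $\sigma a,\sigma b\in(0,1)$ and
$\sigma a+\sigma b>1$.
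\end{enumerate}
\end{Lemma}
\begin{proof}
Let $t$ be linear and $[s]=[t]$. For a variable $x$ of $t$, let $w_x\ne0$ be
its weight in $t$, and let $W_x$ be the multiset of the weights of the leaves
of $s$ labeled by $x$. The elements of $W_x$ sum to $w_x$.

In case~\ref{r1}, localize $R$ at a maximal ideal containing $a$ and $b$. A
Noetherian local domain that is not a field is dominated by a discrete
valuation ring of its fraction field~\cite[Tag 00PH]{Sta}. So there is a
discrete valuation $\nu$ with $\nu(a),\nu(b)>0$. (For $R=\Z$, take the $p$-adic
valuation of a common prime factor.) Set $\mu(w):=r^{\nu(w)}$, where
$r\in(0,1)$ satisfies $r^{\nu(a)}+r^{\nu(b)}=1$. In case~\ref{r2}, set
$\mu(w):=(\sigma w)^{-\theta}$, where $\theta>0$ is chosen so that $\mu$ is a
mass. In both cases each $W_x$ contains an element of mass at least
$\mu(w_x)$. Choose one such leaf for each $x$. These leaves have total mass at
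least $1$, so $s$ has no other leaf.

In the other two cases, set $\mu(w):=|\sigma w|^\theta$, where $\theta>0$ is
chosen so that $\mu$ is a mass. In case~\ref{r3} we have $\theta<1$. Hence the
total mass of $W_x$ is at least $\mu(w_x)$, with strict inequality if $W_x$ has
two or more elements. Summing over $x$ shows that each $W_x$ has one element
and that $s$ has no other leaf. In case~\ref{r4} we have $\theta>1$ and all
weights have positive images, so these inequalities are reversed. By
positivity, every variable of $s$ occurs in $t$, and summing gives the same
conclusion.
\end{proof}

\subsubsection{Two parallel combs}
For $n\ge2$, consider the linear term
\begin{equation}
  t_n:=\Bigl(u\,\bigl((\cdots(x_0x_1)\cdots)x_n\bigr)\Bigr)
       \Bigl(\bigl((\cdots(y_0y_1)\cdots)y_n\bigr)\,v\Bigr).
\end{equation}
Its internal nodes have the weights $1$, $a$, $b$, and $a^kb$ twice for each
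$1\le k\le n$. The variables $u$ and $v$ have weights $a^2$ and $b^2$, the
variables $x_0$ and $y_0$ have weight $a^{n+1}b$, and for $j\ge1$ the variables
$x_j$ and $y_j$ have weight $a^{n+1-j}b^2$. Let $t'_n$ be obtained from $t_n$
by exchanging $x_0$ and $y_0$. Then $t_n\approx t'_n$ is a law.

\begin{Lemma}\label{lem:combs}
Assume that $\G(a,b)$ is rigid and that $b$ is not in the group
$\langle a\rangle$ generated by $a$. If $[s]=[t_n]$, then $s$ is linear and has
two disjoint subterms that are left combs with $n$ internal nodes, starting
with $x_0$ and $y_0$ respectively. The siblings of $x_0$ and $y_0$ are $x_1$
and $y_1$, in some order.
\end{Lemma}
\begin{proof}
By rigidity, $s$ is linear and each variable has the same weight as in $t_n$.
Let $E$ and $E'$ be the sums of the weights of the internal nodes of $s$ and
$t_n$, taken in the group ring $\Z[\Gamma]$. Applying~\eqref{eq:sum} in this
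ring gives $(1-a-b)(E-E')=0$. If $E\ne E'$, an element of greatest mass in the
support of $E-E'$ would have a nonzero coefficient in this product, because
$\mu(a),\mu(b)<1$. So $s$ and $t_n$ have the same multiset of internal weights.

The element $a$ has infinite order and $b\notin\langle a\rangle$. Hence
$1,a,b,ab,a^2b,\dots$ are distinct, and $a^k$ is not an internal weight for
$k\ge2$. A node of $s$ of weight $a^kb$ with $k\ge2$ is therefore not a right
child, so it is the left child of a node of weight $a^{k-1}b$. Going up from
$x_0$ and from $y_0$, we obtain two chains of internal nodes of weights
$a^nb,\dots,ab$. They are disjoint, since distinct left children have distinct
parents.

The right children of these nodes have weights $a^kb^2$ with $k\ge1$. Such a
weight is not in $\langle a\rangle b$, and its mass is less than $\mu(a)$. It
is thus not an internal weight, and both chains are left combs. Finally, the
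siblings of $x_0$ and $y_0$ have weight $a^nb^2$. Every variable other than
$x_1$ and $y_1$ has a different weight, by comparison of masses or of cosets of
$\langle a\rangle$.
\end{proof}

\begin{Theorem}\label{thm:neg}
If $\G(a,b)$ is rigid and $a\ne b$, then its laws have no basis in finitely
many variables.
\end{Theorem}
\begin{proof}
If $\langle a\rangle=\langle b\rangle$, then $b=a^{\pm1}$, and
$\mu(a),\mu(b)<1$ force $b=a$. So, exchanging $a$ and $b$ if necessary, we may
assume that $b\notin\langle a\rangle$.

Let $n\ge2$ and let $s$ be a term with $[s]=[t_n]$ having $x_0x_1$ as a
subterm. Let $s'$ be obtained from $s$ by a step $\phi(f)\to\phi(g)$, where
$f\approx g$ is a law with at most $n$ variables. We show that $x_0x_1$ is a
subterm of $s'$.

Since $s$ is linear, so is $f$. By rigidity, $g$ is linear with the same
variables. If $f$ is a variable, then $s'=s$. Otherwise, $f$ has between $1$
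and $n-1$ internal nodes. If the root of $x_0x_1$ is not one of them, then
$x_0x_1$ is disjoint from $\phi(f)$ or lies in $\phi(z)$ for a variable $z$ of
$f$, and it survives in $s'$. If it is one of them, then the root of $\phi(f)$
is at most $n-2$ edges above it. By Lemma~\ref{lem:combs}, $\phi(f)$ then lies
in the comb of $x_0$, and does not contain $y_1$. So $\phi(g)$ is a product
that contains $x_0$ and not $y_1$. It contains the sibling of $x_0$ in $s'$,
which must be $x_1$ by Lemma~\ref{lem:combs}.

The term $x_0x_1$ is a subterm of $t_n$ and not of $t'_n$. Hence
$t_n\approx t'_n$ does not follow from the laws with at most $n$ variables.
\end{proof}

\subsection{Groupoids with a translation term}
A \emph{translation term} is a term $q(x,y,z)$ such that
\begin{equation}
  [q]=x+ab\,(y-z).
\end{equation}
For example, $z(yx)$ is a translation term of $\G(2,-1)$. For $n\ge1$, set
$I_n:=1+(a+b)+\dots+(a+b)^{n-1}$. This is the value of $e$ on a complete term
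of height $n$.

\begin{Lemma}\label{lem:period}
If $aR+bR=R$, then $a+b$ is invertible modulo $ab$. If moreover $R/abR$ is
finite, there is $N\ge2$ such that
\begin{equation}
  I_N\in abR,\qquad 1+a+\dots+a^{N-1}\in bR,\qquad 1+b+\dots+b^{N-1}\in aR.
\end{equation}
\end{Lemma}
\begin{proof}
A maximal ideal containing $ab$ and $a+b$ would contain $a$ and $b$. So the map
$r\mapsto1+(a+b)r$ permutes $R/abR$. Its $n$th iterate sends $0$ to $I_n$,
which gives the first relation. The other two follow by reduction modulo $b$
and modulo $a$.
\end{proof}

\subsubsection{From a translation term to a finite basis}

\begin{Theorem}\label{thm:pos}
If $aR+bR=R$, if $R/abR$ is finite, and if $\G(a,b)$ has a translation term,
then $\G(a,b)$ is finitely based.
\end{Theorem}
\begin{proof}
Let $\Sigma$ be the finite set of all the laws that we add in the course of the
proof. Each of them is checked by computing forms. Let $F$ be the groupoid of
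terms modulo $\Sigma$. Forms are well defined on $F$, and we must show that they
separate its elements.
\smallskip

\emph{Step 1. Translations form an $R$-module.}
For $y,z\in F$, define $\tau_{y,z}:F\to F$ by $\tau_{y,z}(x):=q(x,y,z)$. Add
the laws
\begin{gather}
  q(x,y,y)\approx x,\qquad q(q(x,z,u),y,z)\approx q(x,y,u),\label{eq:l1}\\
  q(q(x,y,z),u,v)\approx q(q(x,u,v),y,z).
\end{gather}
The maps $\tau_{y,z}$ then generate an abelian group $H$ of permutations of
$F$. Writing $H$ additively, we have $\tau_{y,y}=0$ and
$\tau_{y,z}+\tau_{z,u}=\tau_{y,u}$. Add the laws
\begin{equation}\label{eq:l2}
  q(x,y,z)\,u\approx q(xu,yv,zv),\qquad u\,q(x,y,z)\approx q(ux,vy,vz).
\end{equation}
For each $h\in H$, there are unique elements $\alpha h$ and $\beta h$ of $H$
such that, for all $x,u\in F$,
\begin{equation}\label{eq:ab}
  (\alpha h)(xu)=h(x)\,u,\qquad(\beta h)(ux)=u\,h(x).
\end{equation}
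Indeed, by~\eqref{eq:l2} we may take $\alpha\tau_{y,z}=\tau_{yv,zv}$ and
$\beta\tau_{y,z}=\tau_{vy,vz}$ for any $v$, and existence passes to composites.
Uniqueness holds because every element of $F$ is a product, by the first law
in~\eqref{eq:l1}. Thus $\alpha$ and $\beta$ are endomorphisms of $H$. They
commute once we add the law
\begin{equation}
  q\bigl(x,(vy)u,(vz)u\bigr)\approx q\bigl(x,v(yu),v(zu)\bigr).
\end{equation}

The kernel of the map $\Z[A,B]\to R$ sending $(A,B)$ to $(a,b)$ has a finite
generating set. For each generator $f$, the equation
$\bigl(f(\alpha,\beta)\tau_{y,z}\bigr)(x)=x$ can be written as an identity
between terms, by the formulas above. It is a law, since its left side has the
form $x+ab\,f(a,b)(y-z)$. Add these laws. Then $H$ is an $R$-module, on which
$a$ and $b$ act as $\alpha$ and $\beta$.
\smallskip

\emph{Step 2. Identification of this module.}
Let $M\subseteq R^{(X)}$ be the module of the vectors whose coefficient sum is
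in $(a+b-1)R$. Fix a variable $o$. Then $M$ is free, with a basis consisting of
the vectors $x-o$ for $x\in X\setminus\{o\}$, together with $(a+b-1)o$ if
$a+b\ne1$. If $a+b=1$, add the law $xx\approx x$.

The map $\tau_{y,z}$ adds $ab([y]-[z])$ to every form, and $[y]-[z]\in M$
by~\eqref{eq:sum}. As $R$ is a domain, there is a unique additive map
$m:H\to M$ such that
\begin{equation}
  [h(x)]=[x]+ab\,m(h),\qquad h\in H,\ x\in F.
\end{equation}
It is $R$-linear by~\eqref{eq:ab}. Moreover, for all $s,t\in F$,
\begin{equation}
  \tau_{st,o}=\tau_{st,ot}+\tau_{ot,oo}+\tau_{oo,o}
             =a\,\tau_{s,o}+b\,\tau_{t,o}+\tau_{oo,o}.
\end{equation}
So the module $H$ is generated by the $\tau_{x,o}$ for
$x\in X\setminus\{o\}$, together with $\tau_{oo,o}$ if $a+b\ne1$. The map $m$
sends these generators to the above basis of $M$. Hence $m$ is an isomorphism.
\smallskip

\emph{Step 3. The orbits.}
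Write $s\sim t$ if $s$ and $t$ are in the same $H$-orbit. By~\eqref{eq:ab},
this is a congruence of $F$. If $s\sim t$, then $[s]-[t]\in abM$.

Conversely, let $s$ and $t$ be terms with $[s]-[t]\in abM$. Since $m$ is onto,
there is a term $t^*$ with $[t^*]=[s]$ that is obtained from $t$ by finitely
many operations $t\mapsto q(t,t',t'')$. Adding the single law $s\approx t^*$
ensures that $\phi(s)\sim\phi(t)$ for every substitution $\phi$. We say that we
\emph{impose} $s\sim t$. Steps 1 and 2 remain valid when laws are added.

Set $\lambda_0(x):=\rho_0(x):=x$, $\lambda_{j+1}(x):=\lambda_j(x)\,x$, and
$\rho_{j+1}(x):=x\,\rho_j(x)$. With $N$ as in Lemma~\ref{lem:period}, impose
\begin{equation}\label{eq:imp}
  (xy)z\sim(xu)z,\quad x(yz)\sim x(uz),\quad
  \lambda_{N+1}(x)\sim\lambda_1(x),\quad\rho_{N+1}(x)\sim\rho_1(x).
\end{equation}
This is allowed. In the first two relations the forms differ by $ab(y-u)$. In
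the third they differ by $(a+b-1)\,a\,(1+a+\dots+a^{N-1})\,x$, and the fourth
is symmetric.

Let $t$ be a product with leftmost variable $x$ and rightmost variable $y$. By
the first two relations in~\eqref{eq:imp}, the subterms hanging from the
leftmost and rightmost branches below the root can be replaced by $x$ and $y$
respectively. So $t\sim\lambda_j(x)\rho_k(y)$ for some $j,k\ge0$, and by the
last two relations we may take $j,k\le N$. Call these terms, and the variables,
\emph{short}. Up to renaming variables, there are finitely many pairs of short
terms. Impose $s\sim t$ for all those satisfying $[s]-[t]\in abM$.

Now let $f,g\in F$ with $[f]=[g]$. Choose short terms $s\sim f$ and $t\sim g$.
Then $[s]-[t]\in abM$, so $s\sim t$ and $f=h(g)$ for some $h\in H$. Comparing
forms gives $m(h)=0$. Hence $h=0$ and $f=g$.
\end{proof}

\subsubsection{Constructing a translation term}

\begin{Theorem}\label{thm:exist}
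Assume that $aR+bR=R$ and that one of the following holds:
\begin{enumerate}
\item\label{e1} $K$ has characteristic $p>0$;
\item\label{e2} $a$ and $b$ are algebraic numbers and, for every embedding,
$|\sigma a|+|\sigma b|>1$ and $\sigma a,\sigma b$ are not both positive real
numbers.
\end{enumerate}
Then $R/abR$ is finite and $\G(a,b)$ has a translation term. Consequently,
$\G(a,b)$ is finitely based.
\end{Theorem}
\begin{proof}
In case~\ref{e1}, the relation $1\in aR+bR$ shows that $a$ and $b$ are
algebraically dependent over $\FF_p$. So in both cases $R$ is a finitely
generated domain of Krull dimension at most $1$, and $R/abR$ is finite. Take
$N$ as in Lemma~\ref{lem:period}. Below, $n$ is a large multiple of $N$.
\smallskip

\emph{Step 1. A linear system.}
Let $R_k$ be the additive group spanned by the $a^ib^j$ with $i+j=k$, and set
$R_{k,l}:=R_k+\dots+R_l$. Choose $d$ so large that $1\in R_{1,d}$, that
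$I_N\in ab\,R_{0,d}$, and, in case~\ref{e2}, that $R_{0,d}$ spans $\Q(a,b)$
over $\Q$. The first condition gives $R_k\subseteq R_{k+1,k+d}$ for all $k$,
and hence
\begin{equation}\label{eq:window}
  R_{0,k+d}=R_{k,k+d},\qquad k\ge0.
\end{equation}

For a term $t$ in the variables $x,y,z$, set
$V(t):=(e(t),[t]_y,[t]_z)\in R^3$. Let $\CalL$ be a finite set of terms in
$x,y,z$ that contains all those of height at most $d+1$, except the term $x$
itself. The vectors $V(t)$, $t\in\CalL$, generate a group containing
$(R_{0,d})^3$. To see this, take a complete term of height at most $d$ labeled
by $x$, and replace one leaf, of weight $w$, by $xx$, $y$, or $z$. This changes
$V$ by $(w,0,0)$, $(0,w,0)$, or $(0,0,w)$, and $V(x)=0$.

Set $w_i:=a^ib^{n-i}$ and consider the system
\begin{equation}\label{eq:system}
  \sum_{i=1}^{n-1}\ \sum_{t\in\CalL}k_{i,t}\,w_i\,V(t)=(-I_n,\ ab,\ -ab).
\end{equation}
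It is enough to find a solution in integers such that
\begin{equation}\label{eq:room}
  k_{i,t}\ge0\quad\text{and}\quad\sum_{t\in\CalL}k_{i,t}\le\binom ni
  \qquad\text{for all $i$ and $t$}.
\end{equation}
Indeed, start from the complete term of height $n$ labeled by $x$. Among its
$\binom ni$ leaves with $i$ left steps, replace $k_{i,t}$ by $t$, for all $i$
and $t$. The resulting term $q$ has $V(q)=(0,ab,-ab)$. By~\eqref{eq:sum} we
get $[q]_x=1$, so $q$ is a translation term.

The system has an integer solution if~\eqref{eq:room} is ignored. The $w_i$ are
the products of $ab$ with the monomials of degree $n-2$, so the left side
takes all values in $ab\,(R_{n-2,n-2+d})^3$. By~\eqref{eq:window}, this group
contains the right side, since $N\ge2$ and
\begin{equation}
  I_n=I_N\bigl(1+(a+b)^N+\dots+(a+b)^{n-N}\bigr)\in ab\,R_{0,n-N+d}.
\end{equation}

In case~\ref{e1}, we may reduce this solution modulo $p$. As $\binom ni\ge n$,
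condition~\eqref{eq:room} then holds for large $n$. From now on we are in
case~\ref{e2}.
\smallskip

\emph{Step 2. Choice of $\CalL$.}
For an embedding $\sigma$, set $S_\sigma:=|\sigma a|+|\sigma b|>1$ and
$\kappa_\sigma:=\sigma(a+b)$. Call $\sigma$ \emph{aligned} if
$|\kappa_\sigma|=S_\sigma$. In this case $\sigma a$, $\sigma b$, and
$\kappa_\sigma$ have the same argument, so $\kappa_\sigma\notin[0,\infty)$.

Any $\kappa\in\C\setminus[0,\infty)$ has a power $\kappa^j$ with nonpositive
real part. It is thus a root of
$T^{2j}-2\operatorname{Re}(\kappa^j)T^j+|\kappa|^{2j}$, which has nonnegative
coefficients. Taking a product and normalizing, we get a polynomial
$g=\sum_kg_kT^k$ with $g_k\ge0$, $g_0>0$, and $g(1)=1$, that vanishes at
$\kappa_\sigma$ for every aligned $\sigma$.

Draw a term in $x,y,z$ of height at most $d+1$ uniformly at random, and
independently draw $k$ with probability $g_k$. Replace each leaf by the
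complete term of height $k$ carrying the same label. This multiplies the form
by $(a+b)^k$. Let $\gamma_t$ be the probability of obtaining $t$, and let
$\CalL$ be the set of the terms $t\ne x$ with $\gamma_t>0$. Since $g_0>0$, this
set is as required in Step~1, and $\sum_{t\in\CalL}\gamma_t<1$. For aligned
$\sigma$, the image under $\sigma$ of the random form has expectation zero.
By~\eqref{eq:sum}, this gives
\begin{equation}\label{eq:mean}
  \sum_{t\in\CalL}\gamma_t\,\sigma V(t)
  =\Bigl(\frac1{1-\kappa_\sigma},\,0,\,0\Bigr).
\end{equation}

\emph{Step 3. A real solution.}
We now allow real unknowns and read~\eqref{eq:system} in $(R\otimes\RR)^3$.
Here $R\otimes\RR$ is a product of copies of $\RR$ and $\C$, one for each
embedding up to complex conjugation. For $k_{i,t}=\gamma_t\binom ni$, the
$\sigma$-component of the left side is
\begin{equation}
  \bigl(\kappa_\sigma^n-(\sigma a)^n-(\sigma b)^n\bigr)
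  \sum_{t\in\CalL}\gamma_t\,\sigma V(t).
\end{equation}
Let $\varepsilon_\sigma$ be the $\sigma$-component of the right side minus this
vector. Then $\varepsilon_\sigma=O(\eta_\sigma^n)$ for some
$\eta_\sigma<S_\sigma$. If $\sigma$ is not aligned, this holds because $1$,
$|\kappa_\sigma|$, $|\sigma a|$, and $|\sigma b|$ are all less than $S_\sigma$.
If $\sigma$ is aligned, then
$\sigma I_n=(1-\kappa_\sigma^n)/(1-\kappa_\sigma)$ and the terms in
$\kappa_\sigma^n$ cancel by~\eqref{eq:mean}.

We correct these errors one factor of $R\otimes\RR$ at a time. By the binomial
theorem, there is $1\le i\le n-1$ such that
\begin{equation}
  \binom ni|\sigma w_i|\ge\frac{S_\sigma^n-|\sigma a|^n-|\sigma b|^n}{n}.
\end{equation}
The vectors $V(t)$ span $(R\otimes\RR)^3$ over $\RR$. So there are real numbers
$c_t=O(|\varepsilon_\sigma|/|\sigma w_i|)$ such that $w_i\sum_tc_tV(t)$ is
$\varepsilon_\sigma$ in the factor of $\sigma$ and zero in the other factors.
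We have $c_t/\binom ni=O\bigl(n(\eta_\sigma/S_\sigma)^n\bigr)$, which tends to
$0$. Adding these corrections gives a real solution of~\eqref{eq:system} with
\begin{equation}\label{eq:real}
  \xi_{i,t}=(\gamma_t+o(1))\binom ni,
\end{equation}
uniformly in $i$ and $t$ as $n\to\infty$.
\smallskip

\emph{Step 4. Rounding.}
Consider the tuples $(f_t)_{t\in\CalL}$ of homogeneous polynomials of
$\Z[A,B]$, all of the same degree, such that $\sum_tf_t(a,b)V(t)=0$. They span
a graded submodule of $\Z[A,B]^\CalL$. By Hilbert's basis theorem, it is
generated by finitely many such tuples. The integer solutions of the
homogeneous system attached to~\eqref{eq:system} are its elements of degree
$n-2$, through $f_t=\sum_ik_{i,t}A^{i-1}B^{n-1-i}$. They are therefore spanned
by monomial multiples of these fixed generators. Each coordinate $(i,t)$ occurs
in a bounded number of these multiples, with bounded coefficients, the bounds
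being independent of $n$. Since $\RR$ is flat over $\Z$, the same multiples
span the real solutions of the homogeneous system.

Write the difference between $\xi$ and the integer solution of Step~1 as a real
combination of these multiples, and round its coefficients to integers. This
gives an integer solution of~\eqref{eq:system} with
$k_{i,t}=\xi_{i,t}+O(1)$. By~\eqref{eq:real} and $\binom ni\ge n$, it
satisfies~\eqref{eq:room} for large $n$.

The last assertion follows from Theorem~\ref{thm:pos}.
\end{proof}

\section{Classifying linear groupoids}\label{sec:class}

Over the integers and in positive characteristic, Section~\ref{sec:criteria}
leaves aside only some pairs with a coefficient equal to $0$ or $1$, and some
pairs with $a=b$. We treat them first.

\subsection{A coefficient equal to zero or one}

\begin{Proposition}\label{prop:small}
The groupoid $\G(a,b)$ is finitely based if $ab=0$. It is also finitely based
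if $R=\Z$, one coefficient is $1$, and the other is positive.
\end{Proposition}
\begin{proof}
Let $b=0$. By the law $xy\approx xx$, every term is equivalent to a complete
term $x^{(k)}$ of some height $k$ in one variable $x$. Its form is $a^kx$.
These forms are distinct unless $a$ is zero or a root of unity. If $a=0$, add
the law $xx\approx yy$. If $a$ has order $N$, add the law $x^{(N)}\approx x$.
In each case we obtain a basis.

Let $a=1$ and $b\ge1$. Take the laws $(xy)z\approx(xz)y$ and
$x(yz)\approx(\cdots((xy)z)\cdots)z$, with $b$ occurrences of $z$ on the right.
By the second law and induction on the length of $t$, a product $st$ of two
left combs is equivalent to a left comb. Hence so is every term. The left comb
on $x_0,\dots,x_n$ has the form $x_0+b(x_1+\dots+x_n)$, and the first law
permutes $x_1,\dots,x_n$. For $b\ge2$, the form determines $x_0$ and the
multiset $\{x_1,\dots,x_n\}$, so the two laws form a basis. For $b=1$, add
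commutativity.
\end{proof}

\subsection{Equal coefficients}
Let $a=b=c\ne0$. The \emph{profile} of a term is the family $(n_{x,d})$, where
$n_{x,d}$ is the number of its leaves of depth $d$ labeled by $x$. The
coefficient of $x$ in its form is $\sum_dn_{x,d}\,c^d$. In this subsection, all
our sets of laws contain the commutative and medial laws.

\subsubsection{Profiles and moves}
The next lemma is classical for commutative medial groupoids
(see~\cite{JK83a}). We include its proof.

\begin{Lemma}\label{lem:profile}
Permuting the subterms at a given depth of a term yields an equivalent term.
Two terms with the same profile are equivalent.
\end{Lemma}
\begin{proof}
We exchange two subterms of the same depth by induction on their distance to
their nearest common ancestor. If they are siblings, use commutativity.
Otherwise, this ancestor carries $(s_1s_2)(s_3s_4)$, and by commutativity we
may assume that they lie in $s_1$ and $s_3$. The medial law reduces the
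distance. We make the exchange, and then undo the preparatory steps.

Two terms with the same profile can now be made to agree at depth
$0,1,2,\dots$ in turn, by permuting the subterms at that depth.
\end{proof}

\begin{Lemma}\label{lem:move}
Let $f_i,g_i$ be terms and $\epsilon_i\in\{0,1\}$, for $1\le i\le r$, such that
$\sum_ic^{\epsilon_i}[f_i]=\sum_ic^{\epsilon_i}[g_i]$. Then finitely many laws
suffice to perform the following \emph{move}, for all $d$ and all substitutions
$\phi$: in a term having disjoint subterms $\phi(f_i)$ at the depths
$d+\epsilon_i$, replace each of them by $\phi(g_i)$.
\end{Lemma}
\begin{proof}
The given subterms lie under at most $r$ nodes of depth $d$. If there are two
or more such nodes, permute the subterms at depth $d$ so that two of them
become siblings, and pass to their parents. Repeating this, we gather all the
given subterms under one node of depth $d-h$, where $h<r$.

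The subterm at this node is an instance of a term $f$ of bounded height, which
has the $f_i$ at the depths $h+\epsilon_i$ and new distinct variables at its
other leaves. Replacing each $f_i$ by $g_i$ gives a term $g$ with $[g]=[f]$. Up
to renaming, there are finitely many such laws $f\approx g$. Applying this one
gives a term with the desired profile, and Lemma~\ref{lem:profile} concludes.
\end{proof}

\subsubsection{A positive coefficient}

\begin{Proposition}\label{prop:cpos}
For every integer $c\ge2$, the groupoid $\G(c,c)$ on $\Z$ is finitely based.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:move}, finitely many laws allow the following
\emph{exchange}: $c$ copies of a term $s$ at depth $d$ and one copy of a term
$t$ at depth $d+1$ are replaced by $c$ copies of $t$ and one copy of $s$. If
$s$ is a variable and $t$ is not, this increases the number of leaves. That
number is bounded by the coefficient sum of the form. So every term is
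equivalent to a \emph{saturated} one, that is, one of some height $h$ with
$n_{x,d}<c$ for all $x$ and all $d\le h-2$.

Let $s$ and $s'$ be saturated terms with the same form, of heights $h\le h'$
and profiles $n$ and $n'$. By~\eqref{eq:sum}, $e(s)=e(s')$. If $h=0$, then
$s=s'$, so let $h\ge1$. For $d\le h-2$, both $n_{x,d}$ and $n'_{x,d}$ are the
digit of rank $d$ of $[s]_x$ in base $c$. Hence $s$ and $s'$ have equally many
internal nodes at each depth $d\le h-2$, and equally many nodes at depth $h-1$.
Moreover, $n_{x,h-1}\equiv n'_{x,h-1}\pmod c$.

If $h'>h$, then $n'_{x,h-1}<c$, so $n'_{x,h-1}\le n_{x,h-1}$ for all $x$. Then
$s'$ has at least as many internal nodes as $s$ at depth $h-1$, and it has one
at depth $h$. This contradicts $e(s)=e(s')$. So $h'=h$, and $e(s)=e(s')$ now
gives $\sum_xn_{x,h}=\sum_xn'_{x,h}$. We also have, for all $x$,
\begin{equation}
  n_{x,h-1}+c\,n_{x,h}=n'_{x,h-1}+c\,n'_{x,h}.
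\end{equation}
If the profiles differ, there are thus $x$ and $y$ with $n_{x,h}<n'_{x,h}$ and
$n_{y,h}>n'_{y,h}$, and then $n_{x,h-1}\ge c$. In $s$, exchange $c$ leaves $x$
of depth $h-1$ with one leaf $y$ of depth $h$. The result is saturated of
height $h$, and $\sum_x|n_{x,h}-n'_{x,h}|$ has decreased. After finitely many
exchanges the profiles agree.
\end{proof}

\subsubsection{A negative or transcendental coefficient}

\begin{Proposition}\label{prop:cneg}
The groupoid $\G(c,c)$ is finitely based if $R=\Z$ and $c\le-2$, and also if
$K$ has characteristic $p>0$ and $c$ is transcendental over $\FF_p$.
\end{Proposition}
\begin{proof}
In the first case, set $k:=-c$, and call a \emph{block of depth $d$} a set of
$k$ leaves of depth $d$ and one leaf of depth $d+1$, all with the same label.
In the second case, set $k:=p$, and call a block of depth $d$ a set of $k$
leaves of depth $d$ with the same label. The weights in a block sum to zero. By
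Lemma~\ref{lem:move}, finitely many laws allow us to replace the common label
of a block by any term.

A \emph{marked term} is a term with a family of disjoint blocks. Its other
leaves are \emph{active}. We claim that every term is equivalent to a marked
term having fewer than $k$ active leaves of each label and depth. Among the
equivalent marked terms, choose one with the fewest active leaves. Its active
leaves contain no block, which proves the claim in the second case.

In the first case, fix a variable $z$. Lemma~\ref{lem:move} allows the
following \emph{carry}: among $k$ leaves $x$ of depth $d$, replace $k-1$ by
$xz$ and the last one by $z(xz)$. Indeed, the new leaves $z$ form a block,
which we mark, and $(k-1)c+c^2=k$. The $k$ active leaves $x$ become $k-1$ at
depth $d+1$ and one at depth $d+2$, so the number of active leaves remains
minimal.

Fix $x$, and call a depth \emph{bad} if it has at least $k$ active leaves $x$.
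Let $d$ be the least bad depth. By minimality, there is no active $x$ at depth
$d+1$. Perform a carry at depth $d$. There are now exactly $k-1\ge1$ active
leaves $x$ at depth $d+1$, so by minimality $d$ is no longer bad. Thus the
least bad depth increases. If the carry increases the greatest depth of an
active $x$, then no bad depth remains. The process therefore stops, and
treating each variable in turn proves the claim.

In a marked term as in the claim, the numbers of active leaves of each label
and depth are determined by the form. This follows from the uniqueness of
expansions in base $-k$ with digits $0,\dots,k-1$, or from the transcendence of
$c$. Take two such marked terms with the same form, and relabel all their
blocks by one variable $z$. Replacing the label of a block of depth $d$ by $zz$
gives two blocks of depth $d+1$. So we may assume that all the blocks of both
terms have the same depth. Kraft's equality $\sum_{x,d}n_{x,d}2^{-d}=1$ then
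shows that the two terms have equally many blocks. They have the same profile,
and are equivalent.
\end{proof}

\subsection{The classification}

\subsubsection{Integer coefficients}

\begin{Theorem}\label{thm:Z}
Let $a$ and $b$ be integers. The groupoid $(\Z;ax+by)$ is not finitely based if
and only if $ab\ne0$, $a\ne b$, and
\begin{equation}
  \gcd(a,b)>1\quad\text{or}\quad\min(a,b)\ge2.
\end{equation}
In this case its laws have no basis in finitely many variables.
\end{Theorem}
\begin{proof}
Under the stated conditions, $\G(a,b)$ is rigid by case~\ref{r1} or~\ref{r2}
of Lemma~\ref{lem:rigid}, and Theorem~\ref{thm:neg} applies.

Assume that they fail. If $ab=0$, apply Proposition~\ref{prop:small}. If $a=b$
and $|a|\ge2$, apply Proposition~\ref{prop:cpos} or~\ref{prop:cneg}. In the
remaining cases, $a$ and $b$ are nonzero and coprime, and $\min(a,b)\le1$. If
$\min(a,b)=1$, apply Proposition~\ref{prop:small}. Otherwise one coefficient is
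negative and $|a|+|b|\ge2$, so Theorem~\ref{thm:exist} applies.
\end{proof}

Table~\ref{tab} displays the cases with $ab\ne0$.
\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Coefficients & Example & Finite basis\\ \hline\hline
Equal & $2x+2y$ & yes\\
Positive, one equal to $1$ & $x+2y$ & yes\\
Coprime, not both positive & $2x-3y$ & yes\\ \hline
Distinct, both at least $2$ & $2x+3y$ & no\\
Distinct, with a common prime factor & $2x-4y$ & no
\end{tabular}\vspace{.5em}
\caption{The operations $ax+by$ on $\Z$ with nonzero coefficients.}
\label{tab}
\end{table}

\subsubsection{Positive characteristic}

\begin{Theorem}\label{thm:p}
Let $a$ and $b$ be elements of a field $K$ of characteristic $p>0$. The
groupoid $(K;ax+by)$ is finitely based if and only if $ab=0$, or $a=b$, or
$f(a,b)=0$ for some $f\in\FF_p[A,B]$ with $f(0,0)\ne0$. Otherwise its laws have
no basis in finitely many variables.
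\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:small}, we may assume that $ab\ne0$. The condition on
$f$ means that $aR+bR=R$. If it holds, Theorem~\ref{thm:exist} applies. If it
fails and $a\ne b$, apply Lemma~\ref{lem:rigid} and Theorem~\ref{thm:neg}. If
it fails and $a=b$, then $a$ is not invertible in $\FF_p[a]$. So $a$ is
transcendental, and Proposition~\ref{prop:cneg} applies.
\end{proof}

For example, over $\FF_p(T)$ the operation $Tx+(T+1)y$ is finitely based and
$Tx+T^2y$ is not.

\subsubsection{Algebraic coefficients}
Call an embedding \emph{critical} if $|\sigma a|+|\sigma b|=1$, or if
$\sigma a$ and $\sigma b$ are positive real numbers with
$\min(\sigma a,\sigma b)\le1\le\max(\sigma a,\sigma b)$.

\begin{Theorem}\label{thm:alg}
Let $a$ and $b$ be distinct nonzero algebraic numbers with no critical
embedding. The following are equivalent:
\begin{enumerate}
\item\label{a1} $(\C;ax+by)$ is finitely based;
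\item\label{a2} its laws have a basis in finitely many variables;
\item\label{a3} $aR+bR=R$ and, for every embedding, $|\sigma a|+|\sigma b|>1$
and $\sigma a,\sigma b$ are not both positive real numbers.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly~\ref{a1} implies~\ref{a2}, and~\ref{a3} implies~\ref{a1} by
Theorem~\ref{thm:exist}. If~\ref{a3} fails, then, as no embedding is critical,
one of the four cases of Lemma~\ref{lem:rigid} occurs. So~\ref{a2} fails by
Theorem~\ref{thm:neg}.
\end{proof}

For example, $\frac12x-\frac23y$ is finitely based and $\frac12x-\frac13y$ is
not. The conjugates matter: the pair $(-1-\sqrt2,\,3+2\sqrt2)$ consists of
units of opposite signs, yet it has no finite basis, since
$(\sqrt2-1)+(3-2\sqrt2)<1$.

\section*{Concluding remarks}
The classification is complete over the integers and in positive
characteristic. It is not complete over $\C$, and we indicate what our results
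leave undecided.
\smallskip

First, Theorem~\ref{thm:alg} excludes the pairs with a critical embedding, such
as $(\frac12,3)$. For this pair there is no translation term, because all forms
have nonnegative coefficients, and Lemma~\ref{lem:rigid} does not apply. For
pairs that are not algebraic, we have in characteristic zero only the
sufficient conditions of Section~\ref{sec:criteria} and the case $ab=0$.
\smallskip

Second, the commutative groupoids $c(x+y)$ escape Theorem~\ref{thm:neg}. Our
bases for $|c|\ge2$ in $\Z$ come from expansions in base $c$. For an algebraic
number $c$, one may ask how the existence of a finite basis is related to the
number systems with base $c$.
\smallskip

Finally, masses and translations make sense for a linear form
$a_1x_1+\dots+a_nx_n$ of any arity. It would be interesting to know whether
the finite basis problem for such forms over $\Z$ is decidable.

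\end{document}
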